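\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Wel}{W^{\mathrm{el}}}
\newcommand{\Wcpl}{W^{\mathrm{cpl}}}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
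\newcommand{\Ba}{\mathbb{B}^{(\alpha)}}
\newcommand{\dd}{\delta_\tau}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\tdot}{\mathbin{\vdots}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Existence and linearization in thermoviscoelasticity]{A short proof of existence and linearization in nonlinear thermoviscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\sc Badal, Friedrich \& Kru\v{z}\'ik} proved that a staggered time discretization of frame-indifferent Kelvin-Voigt thermoviscoelasticity converges to a weak solution, and that for small strains and temperatures both discrete and weak solutions converge to a solution of a linearized system. We give a short, self-contained proof of the two results. The temperature is estimated by testing with truncations of the internal energy, and one compactness argument treats vanishing time steps and vanishing strains together. As a byproduct, the linearization holds without regularizing the dissipation rate. We also specify a class in which the limit problem is uniquely solvable, and show by an example that such a restriction is necessary.
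\end{abstract}

\maketitle

\section{Introduction}

A nonlinear solid under small loads is expected to obey linear equations. This expectation was made rigorous for elastostatics in \cite{DNP}, and for Kelvin-Voigt viscoelasticity in \cite{FK} and, with inertia, in \cite{BKK}. Thermal effects add a heat equation whose source, the viscous dissipation, is merely integrable. In the quasistatic model of {\sc Mielke \& Roub\'{\i}\v{c}ek} \cite{MR}, the deformation $y$ and the temperature $\theta$ of a second-grade material solve
\begin{equation}\label{eq:system}
\begin{aligned}
-\diver\big(\partial_F W(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\nabla\dot y,\theta)-\diver\partial_G H(\nabla^2y)\big)&=\eps f,\\
\partial_t\Win(\nabla y,\theta)-\diver\big(\cK(\nabla y,\theta)\nabla\theta\big)&=\xi+\partial_F\Wcpl(\nabla y,\theta):\nabla\dot y .
\end{aligned}
\end{equation}
The free energy is $W=\Wel+\Wcpl$, the internal energy is $w=\Win(\nabla y,\theta)$, the dissipation rate is $\xi=2R$, and $\eps$ measures the size of the data.

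{\sc Badal, Friedrich \& Kru\v{z}\'ik} \cite{BFK} obtained two main results on this system. First, a staggered scheme without artificial viscosity converges to a weak solution as the time step $\tau$ tends to zero \cite[Theorem~2.3]{BFK}. Second, for $\alpha\in[1,2]$ the rescaled fields $u=\eps^{-1}(y-\id)$ and $\mu=\eps^{-\alpha}\theta$ converge as $\eps\to0$ to a solution of
\begin{equation}\label{eq:linsystem}
-\diver\big(\bC_We(u)+\bC_De(\dot u)+\Ba\mu\big)=f,\qquad
\bar c_V\dot\mu-\diver(\bK_0\nabla\mu)=\bC_D^{(\alpha)}e(\dot u):e(\dot u),
\end{equation}
see \cite[Theorem~2.7]{BFK}. For $\alpha<2$ they replace $\xi$ in the heat equation by $\min\{\xi,\xi^{\alpha/2}\}$. Their strategy underlies the later work on plates \cite{BFM}, where a regularization is again needed, on positive reference temperatures \cite{BFKM}, on inertia \cite{ABFS}, and on a frame-indifferent scheme \cite{BFHKM}. We are not aware of a shorter proof of either result.

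The purpose of this paper is to give one. The model, the scheme, and the scalings are those of \cite{BFK}. The simplification has three sources.

\emph{A bounded test function.} The main obstacle in the linearization is that the two equations scale differently. In \cite[Subsection~3.3]{BFK} it is overcome by an estimate for $w$ in $L^{2/\alpha}$, which forces the regularization. However, the temperature drives the deformation only through a stress of size $\min\{w,1\}$. We therefore test the heat equation with $\frac12\min\{w,1\}$. This function is at most $\frac12$, so the heat source uses up at most half of the mechanical dissipation, and a single Gronwall argument covers all $\alpha\in[1,2]$, with or without regularization. The same inequality at other truncation levels gives the {\sc Boccardo \& Gallou\"et} bounds \cite{BG}, by the level-set argument of \cite{B6}.

\emph{One limit passage.} We let $\tau\to0$ with $\eps$ either fixed or tending to zero, and treat both cases together. The linearization of weak solutions then follows by a diagonal argument. The rescaled displacement is controlled by its rate, so no geometric rigidity estimate is required.

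\emph{Convexity in place of an energy balance.} As in \cite{MR,BFK}, strain rates converge strongly because of an energy comparison. Those papers rely on a chain rule for the nonconvex mechanical energy. We move the nonconvex terms to the right-hand side, where they converge strongly. What remains is one half of the chain rule for convex functionals (cf.\ \cite[Lemme~3.3]{Brezis}), which follows from a difference quotient.

One assertion of \cite{BFK} has to be corrected. Theorem~2.7(i) there states that \eqref{eq:linsystem} has only one weak solution with $0\le\mu\in L^1(0,T;W^{1,1}(\Omega))$, and refers to \cite{Rou} for the heat equation. Under the stated hypotheses this is false, see Proposition~\ref{prop:class}(ii). We prove uniqueness among solutions whose temperature is a limit of finite-energy solutions, and we show that the limit is of this kind. Thus all convergence statements hold for the whole sequence and without further hypotheses. Whenever weak solutions are unique, our theorem contains \cite[Theorem~2.7]{BFK} as stated there. The companion result for fixed $\tau$, \cite[Theorem~2.8]{BFK}, is not discussed.

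Section~\ref{sec:model} contains the assumptions and results. In Section~\ref{sec:scheme} we construct and estimate the discrete solutions. Section~\ref{sec:limit} contains the limit passage, and in Section~\ref{sec:lin} we identify the linearized limit. No result of \cite{BFK} or \cite{MR} is used in the proofs.

\section{The model and main results}\label{sec:model}

\subsection{Setting and assumptions}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $p>d$. The boundary $\Gamma$ is the disjoint union of Borel sets $\Gamma_D$ and $\Gamma_N$ with $\mathcal H^{d-1}(\Gamma_D)>0$. We write $I=[0,T]$, $Q=I\times\Omega$, $\Sigma=I\times\Gamma$, $a\wedge b=\min\{a,b\}$, $e(u)=\sym\nabla u$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. An index $+$ indicates nonnegativity. Target spaces and standard measures are omitted. We set
\[
X=\{v\in W^{2,p}(\Omega;\R^d)\colon v=0\text{ on }\Gamma_D\},\qquad
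\cY=\{y\in\id+X\colon\det\nabla y>0\text{ in }\Omega\},
\]
and let $V$ be the closure of $X$ in $H^1_{\Gamma_D}=\{v\in H^1(\Omega;\R^d)\colon v=0\text{ on }\Gamma_D\}$. Throughout, $r$ and $s$ denote arbitrary exponents with
\[
1\le r<\tfrac{d+2}{d+1},\qquad 1\le s<\tfrac{d+2}{d}.
\]
We fix $0<c_0<C_0$ and make the following assumptions.

\smallskip
\noindent\textbf{Mechanical energy:} We let $\cM(y)=\int_\Omega\Wel(\nabla y)+H(\nabla^2y)$, where
\begin{enumerate}[label=(M.\arabic*)]
\item\label{M1} $\Wel\colon GL^+(d)\to\R_+$ is continuous and $\Wel(F)\ge c_0(|F|^2+(\det F)^{-q})-C_0$ for some $q\ge\frac{pd}{p-d}$;
\item\label{M2} $H$ is convex and $C^1$, with $c_0|G|^p\le H(G)\le C_0(1+|G|^p)$ and $|\partial_GH(G)|\le C_0|G|^{p-1}$.
\end{enumerate}

\noindent\textbf{Coupling and internal energy:} For $\Wcpl\colon GL^+(d)\times\R_+\to\R$ we put $W=\Wel+\Wcpl$,
\[
B=\partial_F\Wcpl,\qquad \Win=\Wcpl-\theta\,\partial_\theta\Wcpl,\qquad c_V=\partial_\theta\Win=-\theta\,\partial^2_\theta\Wcpl,
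\]
and suppose that
\begin{enumerate}[label=(C.\arabic*)]
\item\label{C1} $\Wcpl$ is continuous, $C^2$ for $\theta>0$, and $\Wcpl(F,0)=0$;
\item\label{C2} $|\Wcpl(F,\theta)-\Wcpl(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$;
\item\label{C3} $|\partial_FB|\le C_0$, $|\partial_\theta B|\le C_0(1+|F|)/\max\{\theta,1\}$, and $c_0\le c_V\le C_0$ for $\theta>0$.
\end{enumerate}
Integration in $\theta$, together with \ref{C2} for $\theta\ge1$, shows that $B$ and $\Win$ extend continuously by zero to $\theta=0$, and that
\begin{equation}\label{eq:B}
c_0\theta\le\Win(F,\theta)\le C_0\theta,\qquad |B(F,\theta)|+|\partial_F\Win(F,\theta)|\le 5C_0(1+|F|)(\theta\wedge1).
\end{equation}

\noindent\textbf{Dissipation:} Let $R(F,\dot F,\theta)=\frac12\dot C:D(F^TF,\theta)\dot C$ with $\dot C=\dot F^TF+F^T\dot F$. The tensor $D$ is continuous, $D_{ijkl}=D_{jikl}=D_{klij}$, and $c_0\le D\le C_0$ on symmetric matrices. Since $R$ is quadratic in $\dot F$, we can write
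\[
\partial_{\dot F}R(F,\dot F,\theta)=\bD(F,\theta)\dot F,\qquad
\xi(F,\dot F,\theta)=\bD(F,\theta)\dot F:\dot F\ge4c_0|\sym(F^T\dot F)|^2,
\]
where $\bD$ is continuous and $|\bD(F,\theta)|\le C|F|^2$.

\smallskip
\noindent\textbf{Heat conductivity:} Let $\cK(F,\theta)=\det(F)F^{-1}\bK(x,\theta)F^{-T}$, where $\bK\colon\Omega\times\R_+\to\R^{d\times d}_{\rm sym}$ is continuous and $c_0\le\bK\le C_0$.

\smallskip
\noindent\textbf{Data:} Let $f\in W^{1,1}(I;L^2(\Omega))$, $g\in W^{1,1}(I;L^2(\Gamma_N))$, $\theta_\flat\in W^{1,1}(I;L^2_+(\Gamma))$, $\kappa\ge0$, $u_0\in X$, and $\mu_0\in L^2_+(\Omega)$. For $\eps\in(0,1]$ we set
\[
\langle\ell(t),v\rangle=\int_\Omega f(t)\cdot v+\int_{\Gamma_N}g(t)\cdot v,\qquad y^0=\id+\eps u_0,\qquad\theta^0=\eps^\alpha\mu_0 .
\]

We always work in one of two regimes.
\begin{itemize}
\item[(L)] \emph{Large strains:} $\eps=1$, $\alpha=2$, $\Wel$ is $C^1$, and $y^0\in\cY$ has finite energy.
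\item[(S)] \emph{Small strains:} $\eps$ is small and $\alpha\in[1,2]$. The density $\Wel$ is $C^2$ near $\Id$, vanishes on $SO(d)$, and satisfies $\Wel\ge c_0\dist^2(\cdot,SO(d))$. Moreover, $H(0)=0$, and $c_V$ and $\partial_\theta B$ extend continuously to $\theta=0$.
\end{itemize}
Viscosity produces the heat $\zeta(\xi)$, where we allow either $\zeta(\xi)=\xi$ or $\zeta(\xi)=\xi\wedge\xi^{\alpha/2}$. The first choice gives \eqref{eq:system}, and the second is the regularization of \cite{BFK}. Both are Lipschitz functions with $0\le\zeta(\xi)\le\xi$, and they agree for $\alpha=2$.

\begin{remark}[Comparison with the assumptions of \cite{BFK}]
In regime (L), differentiability of $\Wel$ away from $SO(d)$ and finiteness of the initial energy are implicit in \cite{BFK}, whose proof uses $\partial_F^2\Wel$. We do not need the frame indifference of $\Wel$, $H$, and $\Wcpl$, nor the conditions on third derivatives imposed there.
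\end{remark}

\begin{definition}[Weak solution of the nonlinear system]\label{def:weak}
A \emph{weak solution} is a pair with $y\in L^\infty(I;W^{2,p})\cap H^1(I;H^1)$, $y(t)\in\cY$, $y(0)=y^0$, and $0\le\theta\in L^1(I;W^{1,1})$ such that
\begin{gather}
\int_Q\big(\partial_FW(\nabla y,\theta)+\bD(\nabla y,\theta)\nabla\dot y\big):\nabla v+\partial_GH(\nabla^2y)\tdot\nabla^2v=\eps\int_I\langle\ell,v\rangle,\label{eq:weakmech}\\
\begin{multlined}[b][.85\textwidth]
\int_Q\cK(\nabla y,\theta)\nabla\theta\cdot\nabla\vphi-\Win(\nabla y,\theta)\dot\vphi+\kappa\int_\Sigma(\theta-\eps^\alpha\theta_\flat)\vphi\\
=\int_Q\big(\zeta(\xi(\nabla y,\nabla\dot y,\theta))+B(\nabla y,\theta):\nabla\dot y\big)\vphi+\int_\Omega\Win(\nabla y^0,\theta^0)\vphi(0)
\end{multlined}\label{eq:weakheat}
\end{gather}
for all $v,\vphi\in C^\infty(\overline Q)$ with $v=0$ on $I\times\Gamma_D$ and $\vphi(T)=0$.
\end{definition}

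\subsection{Approximation in the nonlinear setting}
Let $T/\tau\in\mathbb N$. We write $\dd a^k=(a^k-a^{k-1})/\tau$, and $\ell^k$, $\theta_\flat^k$ for the means of $\ell$, $\theta_\flat$ over $((k-1)\tau,k\tau)$. Further abbreviations are
\begin{gather*}
F^k=\nabla y^k,\qquad w^k=\Win(F^k,\theta^k),\qquad\cM^k=\cM(y^k),\qquad\cK^k=\cK(F^k,\theta^k),\\
\xi^k=\xi(F^{k-1},\dd F^k,\theta^{k-1}),\qquad\beta^k=B(F^{k-1},\theta^{k-1}):\dd F^k,\qquad h^k=\zeta(\xi^k)+\beta^k .
\end{gather*}
In the scheme of \cite{BFK}, $y^k$ is any minimizer over $\cY$ of
\begin{equation}\label{eq:mechstep}
y\mapsto\cM(y)+\int_\Omega\Big(\Wcpl(\nabla y,\theta^{k-1})+\frac1\tau R(F^{k-1},\nabla y-F^{k-1},\theta^{k-1})\Big)-\eps\langle\ell^k,y\rangle,
\end{equation}
and then $\theta^k$ minimizes over $H^1_+(\Omega)$ the functional
\begin{equation}\label{eq:heatstep}
\theta\mapsto\int_\Omega\Big(\int_0^\theta\frac{\Win(F^k,\vartheta)-w^{k-1}}\tau\di\vartheta+\frac12\cK^{k-1}\nabla\theta\cdot\nabla\theta-h^k\theta\Big)+\frac\kappa2\int_\Gamma(\theta-\eps^\alpha\theta_\flat^k)^2 .
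\end{equation}
For any sequence $(a^k)_k$, we set $\overline a=a^k$ and $\underline a=a^{k-1}$ on $((k-1)\tau,k\tau]$, and denote the piecewise affine interpolant by $\hat a$.

\begin{theorem}[Existence and convergence of the scheme]\label{thm:exist}
Assume {\rm(L)} or {\rm(S)}. There are $\tau_0,\eps_0>0$ such that the following holds for $\tau<\tau_0$ and, in regime {\rm(S)}, for $\eps<\eps_0$.\\
{\rm(i)} All steps $y^k,\theta^k$, $k\le T/\tau$, exist, whichever minimizers are chosen.\\
{\rm(ii)} For fixed $\eps$, every sequence of discrete solutions with $\tau\to0$ has a subsequence such that
\[
\hat y\to y\text{ in }L^\infty(I;W^{1,\infty})\cap H^1(I;H^1),\qquad\overline\theta\to\theta\text{ in }L^s(Q),\qquad\overline\theta\weakly\theta\text{ in }L^r(I;W^{1,r}),
\]
where $(y,\theta)$ is a weak solution in the sense of Definition~\ref{def:weak}.
\end{theorem}

This contains Theorem~2.3 and Proposition~2.5 of \cite{BFK}.

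\subsection{The linearized setting}
In regime (S), the coefficients in \eqref{eq:linsystem} are
\[
\bC_W=\partial_F^2\Wel(\Id),\qquad\bC_D=\bD(\Id,0)=4D(\Id,0),\qquad\bK_0=\bK(\cdot,0),\qquad\bar c_V=c_V(\Id,0).
\]
Further, $\mathbb B^{(1)}=\partial_\theta B(\Id,0)$ and $\bC_D^{(2)}=\bC_D$, while $\Ba=0$ for $\alpha>1$ and $\bC_D^{(\alpha)}=0$ for $\alpha<2$. As $\Wel$ is minimal on $SO(d)$, the tensor $\bC_W$ is positive semidefinite and, like $\bC_D$, vanishes on skew-symmetric matrices.

\begin{definition}[Weak and proper solutions of the linearized system]\label{def:lin}
A \emph{weak solution} of \eqref{eq:linsystem} is a pair with $u\in H^1(I;H^1_{\Gamma_D})$, $u(0)=u_0$, and $0\le\mu\in L^1(I;W^{1,1})$ such that, for $h=\bC_D^{(\alpha)}e(\dot u):e(\dot u)$ and all $v,\vphi$ as in Definition~\ref{def:weak},
\begin{gather}
\int_Q\big(\bC_We(u)+\bC_De(\dot u)+\Ba\mu\big):\nabla v=\int_I\langle\ell,v\rangle,\label{eq:linmech}\\
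\int_Q\bK_0\nabla\mu\cdot\nabla\vphi-\bar c_V\mu\dot\vphi+\kappa\int_\Sigma(\mu-\theta_\flat)\vphi=\int_Qh\vphi+\bar c_V\int_\Omega\mu_0\vphi(0).\label{eq:linheat}
\end{gather}
By classical linear theory, \eqref{eq:linheat} with a source $\tilde h\in L^2(Q)$ has exactly one solution in $L^2(I;H^1)$, which we denote by $\mu[\tilde h]$. A weak solution is called \emph{proper} if
\begin{enumerate}[label=(P.\arabic*)]
\item\label{P1} $u\in H^1(I;V)$, and \eqref{eq:linmech} holds for all $v\in L^2(I;V)$;
\item\label{P2} $\mu[h_j]\to\mu$ in $L^1(Q)$ whenever $h_j\in L^2(Q)$ and $h_j\to h$ in $L^1(Q)$.
\end{enumerate}
\end{definition}

Condition \ref{P2} is the usual notion of a solution obtained by approximation \cite{DA}. For $\alpha<2$ it implies $\mu=\mu[0]\in L^2(I;H^1)$.

\begin{theorem}[Linearization]\label{thm:lin}
Assume {\rm(S)}, and let $\zeta$ be either of the two functions above.\\
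{\rm(i)} System \eqref{eq:linsystem} has exactly one proper weak solution $(u,\mu)$.\\
{\rm(ii)} Let $\eps_n\to0$, and let $(y_n,\theta_n)$ be any weak solutions given by Theorem~\ref{thm:exist}{\rm(ii)} for $\eps=\eps_n$. Then $u_n=\eps_n^{-1}(y_n-\id)$ and $\mu_n=\eps_n^{-\alpha}\theta_n$ satisfy
\begin{equation}\label{eq:conv}
u_n\to u\text{ in }H^1(I;H^1),\qquad\mu_n\to\mu\text{ in }L^s(Q),\qquad\mu_n\weakly\mu\text{ in }L^r(I;W^{1,r}).
\end{equation}
In particular, $u_n\to u$ in $L^\infty(I;H^1)$.\\
{\rm(iii)} Let $\eps_n\to0$ and $\tau_n\to0$. For any corresponding discrete solutions, \eqref{eq:conv} holds for $\hat u_n=\eps_n^{-1}(\hat y_n-\id)$ and $\overline\mu_n=\eps_n^{-\alpha}\overline\theta_n$.
\end{theorem}

For $\alpha<2$ and $\zeta(\xi)=\xi$, this appears to be new.

\begin{remark}[Other interpolants]\label{rem:interp}
If $\overline a$ is extended by $a^0$ to negative times, then $\underline a(t)=\overline a(t-\tau)$ and $\hat a(t)=\frac1\tau\int_{t-\tau}^t\overline a$. Hence limits of $\overline a$ in $L^s(Q)$, weak or strong, carry over to $\underline a$ and $\hat a$ when $a^0$ is bounded in $L^2(\Omega)$. For the temperatures, the same holds for weak limits in $L^r(t_0,T;W^{1,r})$ with $t_0>0$. One can take $t_0=0$ if $\mu_0\in W^{1,r}$; otherwise $\underline\theta$ and $\hat\theta$ do not lie in that space, cf.\ \cite[Remark~4.3(i)]{BFK}. By Lemma~\ref{lem:compact}, the convergences in $L^\infty(I;W^{1,\infty})$ and $L^\infty(I;H^1)$ also hold for all three interpolants.
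\end{remark}

\section{The staggered scheme}\label{sec:scheme}

Let $\cY_M=\{y\in\cY\colon\cM(y)\le M\}$ and $K_M=\{\nabla y(x)\colon y\in\cY_M,\ x\in\overline\Omega\}$. We begin with two known facts and include their short proofs. The bound on the determinant is due to {\sc Healey \& Kr\"omer} \cite{HK}. The Korn inequality goes back to \cite{Neff,Pompe} and, in uniform form, to \cite{MR}. We prove it as one does in curvilinear coordinates \cite{Ciarlet}.

\begin{lemma}[Sublevel sets]\label{lem:sub}
The set $\cY_M$ is bounded in $W^{2,p}$ and compact in $C^1(\overline\Omega)$, the energy $\cM$ is lower semicontinuous on it, and $K_M$ is a compact subset of $GL^+(d)$. In regime {\rm(S)}, $K_M$ shrinks to $\{\Id\}$ as $M\to0$.
\end{lemma}

\begin{proof}
Boundedness follows from \ref{M1}, \ref{M2}, and Poincar\'e's inequality. Let $y_n\in\cY_M$ converge to $y$ weakly in $W^{2,p}$, and hence in $C^1(\overline\Omega)$. Then $J=\det\nabla y\ge0$ is H\"older continuous with exponent $1-d/p$, and $J^{-q}$ is integrable by Fatou's lemma. If $J(x_0)=0$ for some $x_0\in\overline\Omega$, then $J^{-q}\ge c|x-x_0|^{-d}$, which is not integrable on a Lipschitz domain. So $J>0$ on $\overline\Omega$, and $\cM(y)\le\liminf_n\cM(y_n)$ by the convexity of $H$. For the last claim it now suffices to consider $\cM(y)=0$. In that case $y$ is a rigid motion fixing $\Gamma_D$. No affine subspace of codimension two contains $\Gamma_D$, so $y=\id$.
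\end{proof}

\begin{lemma}[Korn's inequality]\label{lem:korn}
There is $c>0$, depending on $M$, such that $\|\sym((\nabla y)^T\nabla v)\|_2\ge c\|v\|_{H^1}$ for all $y\in\cY_M$ and $v\in H^1_{\Gamma_D}$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:sub}, there are $y\in\cY_M$ and $v_n\weakly v$ in $H^1_{\Gamma_D}$ with $\|v_n\|_{H^1}=1$ and $\sym(F^T\nabla v_n)\to0$ in $L^2$, where $F=\nabla y$. In the identity
\[
\nabla(F^Tv_n)=F^T\nabla v_n+\sum\nolimits_i(v_n)_i\nabla^2y_i
\]
the sum converges strongly in $L^2$, since $H^1$ embeds compactly into $L^{2p/(p-2)}$. By the classical inequality $\|\phi\|_{H^1}\le C(\|e(\phi)\|_2+\|\phi\|_2)$, the fields $F^Tv_n$, and then also $v_n$, converge strongly in $H^1$. Thus $\|v\|_{H^1}=1$ and $\nabla vF^{-1}$ is skew-symmetric. As $y$ is a local diffeomorphism, locally $v=Sy+b$ with constant $b$ and constant skew-symmetric $S$. By connectedness this holds globally. On $\Gamma_D$ we get $Sx+b=0$, which forces $S=0$ and $b=0$, since $S$ cannot have rank one. This is a contradiction.
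\end{proof}

In regime (S) we now fix $M>0$ so small that $K_{2M}$ lies in a closed ball around $\Id$ near which $\Wel$ is $C^2$. In regime (L), $M\ge\cM(y^0)$ will be chosen in Theorem~\ref{thm:bounds}. The constants $c$ and $C$ may depend on $M$, the data, and the exponents, but not on $\eps$, $\tau$, $k$, or the truncation level $\lambda$.

\subsection{A single time step}

\begin{proposition}[Mechanical and thermal step]\label{prop:step}
There are $\tau_0>0$ and a function $\eta$ with $\eta(0+)=0$, both independent of $\eps$, with the following property. If $\tau<\tau_0$, $y^{k-1}\in\cY_M$, and $\theta^{k-1}\in L^2_+(\Omega)$, then \eqref{eq:mechstep} and \eqref{eq:heatstep} have minimizers. Any such minimizers satisfy $y^k\in\cY_{2M}$, $\|y^k-y^{k-1}\|_{C^1}\le\eta(\tau)$, and, for all $v\in X$ and $\vphi\in H^1(\Omega)$,
\begin{gather}
\int_\Omega\big(\partial_FW(F^k,\theta^{k-1})+\bD(F^{k-1},\theta^{k-1})\dd F^k\big):\nabla v+\partial_GH(\nabla^2y^k)\tdot\nabla^2v=\eps\langle\ell^k,v\rangle,\label{eq:ELmech}\\
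\int_\Omega\dd w^k\,\vphi+\cK^{k-1}\nabla\theta^k\cdot\nabla\vphi+\kappa\int_\Gamma(\theta^k-\eps^\alpha\theta^k_\flat)\vphi=\int_\Omega h^k\vphi.\label{eq:ELheat}
\end{gather}
\end{proposition}

\begin{proof}
The coupling energy in \eqref{eq:mechstep} is finite, as $|\Wcpl(F,\theta)|\le C(1+|F|^2+\theta^2)$. Let $y$ be a competitor that is at least as good as $y^{k-1}$, and put $\rho=\|y-y^{k-1}\|_{H^1}$. Lemma~\ref{lem:korn} and \ref{C2} give $\cM(y)+c\rho^2/\tau\le M+C(\rho+\rho^2)$. For small $\tau$, Young's inequality yields
\[
\cM(y)+\frac{c\rho^2}{2\tau}\le M+C\tau\le2M .
\]
So it suffices to minimize over the compact set $\cY_{2M}$, on which \eqref{eq:mechstep} is lower semicontinuous. Since $\det F^k>0$ on $\overline\Omega$, all variations in $X$ are allowed, and \eqref{eq:ELmech} follows. On the compact set $\cY_{2M}$ the metrics of $H^1$ and $C^1$ are uniformly equivalent, so $\rho^2\le C\tau$ provides $\eta$.

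By Lemma~\ref{lem:korn} and \eqref{eq:B},
\begin{equation}\label{eq:xibeta}
c\|\dd y^k\|_{H^1}^2\le\int_\Omega\xi^k\le C\|\dd y^k\|_{H^1}^2,\qquad|\beta^k|\le C(w^{k-1}\wedge1)|\dd F^k| .
\end{equation}
The source $h^k$ is a bounded function, and $w^{k-1}+\tau h^k\ge(1-C\eta(\tau))w^{k-1}\ge0$ for small $\tau$ (compare \cite[Remark~3.9]{BFK}). Extend $\Win(F,\cdot)$ to $\R$ as an odd function. As $c\le\cK^{k-1}\le C$, the functional \eqref{eq:heatstep} becomes strictly convex, coercive, and differentiable on $H^1(\Omega)$. It does not increase when $\theta$ is replaced by $|\theta|$. Its unique minimizer on $H^1(\Omega)$ is therefore nonnegative, equals $\theta^k$, and solves \eqref{eq:ELheat}.
\end{proof}

We next express the heat flux in terms of $w^k$. The chain rule, applied to $\Win(F^k,\theta^k+\rho)$ with $\rho\downarrow0$, and \eqref{eq:B} show that $w^k\in H^1(\Omega)$ and
\begin{equation}\label{eq:flux}
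\cK^{k-1}\nabla\theta^k=A^k(\nabla w^k-E^k),\qquad A^k=\frac{\cK^{k-1}}{c_V(F^k,\theta^k)},\qquad|E^k|\le C(w^k\wedge1)|\nabla^2y^k|,
\end{equation}
where $E^k=\partial_F\Win(F^k,\theta^k):\nabla^2y^k$ and $c\le A^k\le C$. (In regime (L) we set $c_V(F,0)=c_0$; this value plays no role.) For $\lambda>0$ let $T_\lambda(a)=\max\{-\lambda,a\wedge\lambda\}$ and $\Theta_\lambda(a)=\int_0^aT_\lambda$. The function $\Theta_\lambda$ is convex, and
\[
\tfrac12T_\lambda(a)^2\le\Theta_\lambda(a)\le\tfrac12a^2\wedge\lambda|a| .
\]

\begin{lemma}[Basic inequalities]\label{lem:basic}
In the setting of Proposition~\ref{prop:step}, with $\tau_0$ small enough, we have for all $\lambda>0$
\begin{align}
\dd\cM^k+\int_\Omega(\xi^k+\beta^k)&\le\eps\langle\ell^k,\dd y^k\rangle+\int_\Omega\omega(\tau|\dd F^k|)\,|\dd F^k|,\label{eq:I1}\\
\dd\int_\Omega w^k&\le\int_\Omega h^k+\kappa\eps^\alpha\int_\Gamma\theta_\flat^k,\label{eq:I2}\\
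\dd\int_\Omega\Theta_\lambda(w^k)+c\|\nabla T_\lambda w^k\|_2^2&\le\int_\Omega h^k\,T_\lambda w^k+C\Big(\|T_\lambda w^k\|_2^2+\lambda\cM^k+\eps^\alpha(\lambda\wedge\eps^\alpha)\Big).\label{eq:I3}
\end{align}
Here $\omega$ is a nondecreasing function, depending on $M$, with $\omega(0+)=0$. In regime {\rm(S)}, $\omega(a)=Ca$.
\end{lemma}

\begin{proof}
For small $\tau$, the segments $[F^{k-1}(x),F^k(x)]$ stay in a fixed compact subset of $GL^+(d)$. On this set $\partial_F\Wel$ is uniformly continuous, and Lipschitz in regime (S). Testing \eqref{eq:ELmech} with $\dd y^k$ and using $|\partial_FB|\le C_0$ and the convexity of $H$, we obtain \eqref{eq:I1}. Testing \eqref{eq:ELheat} with $1$ gives \eqref{eq:I2}.

For \eqref{eq:I3} we test \eqref{eq:ELheat} with $T_\lambda w^k$. By convexity, $\dd w^k\,T_\lambda w^k\ge\dd\Theta_\lambda(w^k)$. By \eqref{eq:flux}, the flux term is at least $c\|\nabla T_\lambda w^k\|_2^2-C\int_{\{w^k<\lambda\}}|E^k|^2$. On the set $\{w^k<\lambda\}$ we have
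\[
|E^k|^2\le C(w^k\wedge1)^2\big(1+|\nabla^2y^k|^p\big)\le C\big((T_\lambda w^k)^2+\lambda H(\nabla^2y^k)\big).
\]
Finally, $(\eps^\alpha\theta_\flat^k-\theta^k)T_\lambda w^k$ can be positive only where $w^k\le C_0\eps^\alpha\theta_\flat^k$. Its integral over $\Gamma$ is thus at most $\int_\Gamma\eps^\alpha\theta_\flat^k(\lambda\wedge C_0\eps^\alpha\theta_\flat^k)\le C\eps^\alpha(\lambda\wedge\eps^\alpha)$.
\end{proof}

\subsection{Well-definedness and energy bounds}
We will use the parabolic Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
\|v\|_{L^{2+4/d}(Q)}\le C\big(\|v\|_{L^\infty(I;L^2)}+\|\nabla v\|_{L^2(Q)}\big).
\end{equation}

\begin{theorem}[Energy bounds]\label{thm:bounds}
For suitable $M$, $\tau_0$, and $\eps_0$, Theorem~\ref{thm:exist}{\rm(i)} holds, all $y^k$ lie in $\cY_M$, and
\begin{equation}\label{eq:bounds}
\max_k\cM^k+\|\dot{\hat y}\|^2_{L^2(I;H^1)}+\|\overline h\|_{L^1(Q)}+\|\overline w\wedge1\|^2_{L^{2+4/d}(Q)}\le C\eps^2 .
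\end{equation}
\end{theorem}

\begin{proof}
Suppose that $y^0,\dots,y^{k-1}\in\cY_M$. Then step $k$ exists, and Lemma~\ref{lem:basic} applies to all steps $j\le k$. We have to show that $\cM^k\le M$.

\emph{Step 1 (Large strains):} Let $U^2=\sum_{j\le k}\tau\|\dd y^j\|_{H^1}^2$. Summing \eqref{eq:I1} and using \eqref{eq:xibeta}, we find $cU^2\le M+CU$, so $U\le C$. Now we add \eqref{eq:I1} and \eqref{eq:I2}. As in \cite{BFK}, the sources cancel because $h^j=\xi^j+\beta^j$, and summation gives
\[
\cM^k\le\cM^0+\|w^0\|_1+\kappa\|\theta_\flat\|_{L^1(\Sigma)}+\int_0^{k\tau}\langle\ell,\dot{\hat y}\rangle+C\omega(\eta(\tau)).
\]
We integrate the load term by parts in time, and bound $\|y^j-\id\|_{H^1}$ by means of \ref{M1} and $\cM^j\le2M$. This yields $\cM^k\le C_*(1+\sqrt M)+C\omega(\eta(\tau))$ with $C_*$ independent of $M$. We first choose $M\ge\cM^0$ with $C_*(1+\sqrt M)+1\le M$, and then $\tau_0$ so that $C\omega(\eta(\tau))\le1$ for $\tau<\tau_0$. This closes the induction. Since $\eps=1$, \eqref{eq:bounds} follows from $U\le C$ and \eqref{eq:xibeta}.

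\emph{Step 2 (Small strains):} Let
\[
z^j=w^j\wedge1,\qquad\cL^j=\cM^j+\frac12\int_\Omega\Theta_1(w^j),\qquad\text{so that}\quad\|z^j\|_2^2\le4\cL^j .
\]
We have $\Wel(F)\le C|F-\Id|^2$ near $\Id$, $H(G)\le C_0|G|^p$, and $\Theta_1(w^0)\le C\eps^{2\alpha}\mu_0^2$. Hence $\cL^0\le C\eps^2$ and $y^0\in\cY_M$ for small $\eps$. We add one half of \eqref{eq:I3}, with $\lambda=1$, to \eqref{eq:I1}. As $h^jz^j\le\xi^j+|\beta^j|$ and $\alpha\ge1$, the result is
\[
\dd\cL^j+\frac12\int_\Omega\xi^j+c\|\nabla z^j\|_2^2\le C\big(\|z^{j-1}\|_2+\eps\big)\|\dd y^j\|_{H^1}+C\tau\|\dd y^j\|^2_{H^1}+C(\cL^j+\eps^2).
\]
For small $\tau$, \eqref{eq:xibeta} and Young's inequality lead to
\[
\dd\cL^j+c\|\dd y^j\|_{H^1}^2+c\|\nabla z^j\|_2^2\le C(\cL^j+\cL^{j-1}+\eps^2).
\]
The discrete Gronwall lemma gives
\[
\max_{j\le k}\cL^j+\sum_{j=1}^k\tau\big(\|\dd y^j\|_{H^1}^2+\|\nabla z^j\|_2^2\big)\le C\eps^2 .
\]
For small $\eps$ this is at most $M$, which closes the induction. The last two terms in \eqref{eq:bounds} are bounded by \eqref{eq:xibeta} and \eqref{eq:GN}, respectively.
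\end{proof}

\subsection{A priori bounds on the temperature}
From now on we write
\[
u^k=\eps^{-1}(y^k-\id),\qquad\mu^k=\eps^{-\alpha}\theta^k,\qquad m^k=\eps^{-\alpha}w^k .
\]

\begin{lemma}[Bounds on the rescaled temperature]\label{lem:temp}
The functions $\overline m$ and $\overline\mu$ are bounded in $L^s(Q)\cap L^r(I;W^{1,r})$, uniformly in $\eps$ and $\tau$. Moreover, the functions $\overline m$ form a relatively compact subset of $L^1(Q)$.
\end{lemma}

\begin{proof}
Since $\alpha\le2$, \eqref{eq:I2} and \eqref{eq:bounds} give $\|w^k\|_1\le C\eps^\alpha$. The right-hand side of \eqref{eq:I3} is then at most $\lambda\|h^k\|_1+C\lambda\eps^\alpha$, and summation shows $\|\nabla T_\lambda\overline w\|_{L^2(Q)}^2\le C\lambda\eps^\alpha$. Replacing $\lambda$ by $\eps^\alpha\lambda$, we obtain
\[
\|T_\lambda\overline m\|^2_{L^\infty(I;L^2)}+\|\nabla T_\lambda\overline m\|^2_{L^2(Q)}\le C\lambda\qquad\text{for all }\lambda>0 .
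\]
By \eqref{eq:GN} and Chebyshev's inequality,
\[
|\{\overline m\ge\lambda\}|\le C\lambda^{-\frac{d+2}d},\qquad|\{|\nabla\overline m|\ge\rho\}|\le C\lambda\rho^{-2}+C\lambda^{-\frac{d+2}d}.
\]
For $\lambda=\rho^{d/(d+1)}$ the last bound is $C\rho^{-(d+2)/(d+1)}$. This proves the bounds on $\overline m$, and the $L^s$-bound on $\overline\mu\le\overline m/c_0$. Next, \eqref{eq:flux} and the inequality $(w\wedge1)|G|\le w+\sqrt w\,|G|^{p/2}$ imply
\[
|\nabla\overline\mu|\le C\Big(|\nabla\overline m|+\overline m+\sqrt{\overline m}\,\big(\eps^{-\alpha}|\nabla^2\overline y|^p\big)^{1/2}\Big).
\]
By \eqref{eq:bounds} and H\"older's inequality, the last term is bounded in $L^{2s/(s+1)}(Q)$. As $s\uparrow\frac{d+2}d$, this exponent tends to $\frac{d+2}{d+1}$, which gives the bound on $\nabla\overline\mu$.

Let $Y=W^{1,\infty}(\Omega)^*$. Equation \eqref{eq:ELheat} now shows that $\sum_k\|m^k-m^{k-1}\|_Y\le C$, and therefore $\|\overline m(\cdot+\rho)-\overline m\|_{L^1(0,T-\rho;Y)}\le C\rho$. Since $W^{1,1}\subset\subset L^1\subset Y$, a bounded subset of $L^1(I;W^{1,1})$ with this property is relatively compact in $L^1(Q)$ by \cite[Theorem~5]{Simon}.
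\end{proof}

\section{Passage to the limit and existence of solutions}\label{sec:limit}

Consider discrete solutions with parameters $(\eps_n,\tau_n)$, where $\tau_n\to0$ and one of the following holds:
\[
\text{(a) }\ \eps_n=\eps>0\text{ is fixed};\qquad\qquad\text{(b) \ we are in regime (S) and }\eps_n\to\eps=0 .
\]
Subsequences are not relabeled. In case (b) we will use the relation
\begin{equation}\label{eq:a}
\mu^k=a^km^k,\qquad a^k=\Big(\int_0^1c_V(F^k,\rho\theta^k)\di\rho\Big)^{-1}\in[C_0^{-1},c_0^{-1}].
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
There are $u\in H^1(I;V)$ with $u(0)=u_0$, and $\mu\ge0$, such that the following holds along a subsequence, with $y=\id+\eps u$ and $\theta=\eps^\alpha\mu$.\\
{\rm(i)} $\hat u_n\weakly u$ in $H^1(I;V)$, while $\overline u_n-\hat u_n$ and $\underline u_n-\hat u_n$ tend to zero in $L^\infty(I;V)$.\\
{\rm(ii)} $\hat y_n,\overline y_n,\underline y_n\to y$ in $C^1(\overline\Omega)$, uniformly on $I$, and $y(t)\in\cY_M$ for all $t$.\\
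{\rm(iii)} $\hat\mu_n,\overline\mu_n,\underline\mu_n\to\mu$ a.e.\ and in $L^s(Q)$, and $\overline\mu_n\weakly\mu$ in $L^r(I;W^{1,r})$.\\
{\rm(iv)} $\hat m_n,\overline m_n\to m$ in $L^1(Q)$, where $m=\eps^{-\alpha}\Win(\nabla y,\theta)$ in case {\rm(a)} and $m=\bar c_V\mu$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\dot{\hat u}_n$ is bounded in $L^2(I;V)$. Together with $\hat u_n(0)=u_0$ this gives (i). The maps $\hat y_n$ are equicontinuous with values in $H^1$ and take values in a compact subset of $C^1(\overline\Omega)$. Thus (ii) follows from the Arzel\`a-Ascoli theorem and Proposition~\ref{prop:step}. By Lemma~\ref{lem:temp}, $\overline m_n$ converges a.e.\ and in $L^1(Q)$ to some $m$. Then $\overline\mu_n$ converges a.e.\ to the function $\mu$ determined by (iv). In case (a) this follows from (ii) and $\partial_\theta\Win\ge c_0$. In case (b) it follows from (ii), \eqref{eq:a}, and $\overline\theta_n\le\eps_n^\alpha\overline m_n/c_0\to0$ a.e. Lemma~\ref{lem:temp} and Remark~\ref{rem:interp} give the remaining convergences.
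\end{proof}

In particular, $\bD_n=\bD(\underline F_n,\underline\theta_n)$ and $\underline\cK_n$ are uniformly bounded and converge a.e.\ to $\bD(\nabla y,\theta)$ and $\cK(\nabla y,\theta)$. In case (b) these limits are $\bC_D$ and $\bK_0$.

\begin{proposition}[Mechanical equation and strong convergence of the rates]\label{prop:mech}
In case {\rm(a)}, \eqref{eq:weakmech} holds. In case {\rm(b)}, \eqref{eq:linmech} holds for all $v\in L^2(I;V)$. In both cases, $\hat u_n\to u$ strongly in $H^1(I;V)$.
\end{proposition}

\begin{proof}
Let $\bC=0$ in case (a) and $\bC=\bC_W$ in case (b). We introduce the convex functionals $\cJ_n$ on $X$, the stresses $S_n$, and $\sigma_n\in L^2(I;V^*)$ by
\begin{gather*}
\cJ_n(v)=\int_\Omega\eps_n^{-2}H(\eps_n\nabla^2v)+\tfrac12\bC\nabla v:\nabla v,\qquad S_n=\eps_n^{-1}\partial_FW(\overline F_n,\underline\theta_n)-\bC\nabla\overline u_n,\\
\langle\sigma_n,v\rangle=\langle\overline\ell_n,v\rangle-\int_\Omega(\bD_n\nabla\dot{\hat u}_n+S_n):\nabla v .
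\end{gather*}
Then \eqref{eq:ELmech} says that $\sigma_n(t)=\cJ_n'(\overline u_n(t))$ on $X$. By convexity,
\begin{equation}\label{eq:subn}
\cJ_n(v)-\cJ_n(\overline u_n(t))\ge\langle\sigma_n(t),v-\overline u_n(t)\rangle\qquad\text{for all }v\in X .
\end{equation}

\emph{Step 1 (Strong convergence of $S_n$):} In case (a), $S_n\to S=\eps^{-1}\partial_FW(\nabla y,\theta)$ in $L^2(Q)$ by bounded convergence. In case (b), $\overline F_n\to\Id$ uniformly, so $|\eps_n^{-1}\partial_F\Wel(\overline F_n)-\bC_W\nabla\overline u_n|\le o(1)|\nabla\overline u_n|$ tends to zero in $L^2(Q)$. Moreover,
\begin{equation}\label{eq:Bconv}
\eps_n^{-1}B(\overline F_n,\underline\theta_n)=\eps_n^{\alpha-1}\underline\mu_n\int_0^1\partial_\theta B(\overline F_n,\rho\underline\theta_n)\di\rho\to\Ba\mu\qquad\text{a.e.\ and in }L^2(Q).
\end{equation}
Indeed, the left-hand side is dominated by $C\eps_n^{-1}(\underline w_n\wedge1)$. This is at most $C\mu_0$ for $t\le\tau_n$, and it is bounded in $L^{2+4/d}$ for $t>\tau_n$ by \eqref{eq:bounds}. So Vitali's theorem applies. Hence $S_n\to S=\Ba\mu$ in $L^2(Q)$. In both cases we conclude that $\sigma_n\weakly\sigma$ in $L^2(I;V^*)$, where
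\[
\langle\sigma,v\rangle=\langle\ell,v\rangle-\int_\Omega(\bD(\nabla y,\theta)\nabla\dot u+S):\nabla v .
\]

\emph{Step 2 (The limit equation):} In case (a), let $Z=X$ and $\cJ=\cJ_n$. In case (b), let $Z=V$ and $\cJ(v)=\frac12\int_\Omega\bC_W\nabla v:\nabla v$. In either case $u(t)\in Z$ for all $t$, and $\cJ$ is convex, G\^ateaux differentiable, and lower semicontinuous on $Z$ under weak convergence in $V$. The asserted equations follow from $\sigma(t)=\cJ'(u(t))$ on $Z$ for a.e.\ $t$, which is equivalent to
\begin{equation}\label{eq:sub}
\cJ(v)-\cJ(u(t))\ge\langle\sigma(t),v-u(t)\rangle\qquad\text{for a.e.\ $t$ and all }v\in Z .
\end{equation}
In case (a), $\overline u_n\to u$ in $L^\infty(I;V)$ by Lemma~\ref{lem:compact}(ii). We integrate \eqref{eq:subn} over an arbitrary time interval and pass to the limit with Fatou's lemma. This gives \eqref{eq:sub} at all Lebesgue points of $\sigma$ and $\cJ(u)$. In case (b), \ref{M2} and \eqref{eq:bounds} show $\|\eps_n^{-1}\partial_GH(\nabla^2\overline y_n(t))\|_{p/(p-1)}\le C\eps_n^{1-2/p}\to0$. So the identity $\sigma_n=\cJ_n'(\overline u_n)$ passes to the weak limit on $X$, and extends to $V$ by density.

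\emph{Step 3 (Strong convergence):} Extend $u$ by $u(T)$ for $t>T$. We choose $v=u(t+\rho)$ in \eqref{eq:sub}, divide by $\rho>0$, and integrate:
\[
\int_I\Big\langle\sigma(t),\frac{u(t+\rho)-u(t)}\rho\Big\rangle\di t\le\cJ(u(T))-\frac1\rho\int_0^\rho\cJ(u(t))\di t .
\]
As $\rho\to0$, lower semicontinuity gives $\int_I\langle\sigma,\dot u\rangle\le\cJ(u(T))-\cJ(u_0)$. On the other hand, $v=\underline u_n(t)$ in \eqref{eq:subn} gives $\int_I\langle\sigma_n,\dot{\hat u}_n\rangle\ge\cJ_n(\hat u_n(T))-\cJ_n(u_0)$. We have $\cJ_n\ge\cJ$, $\hat u_n(T)\weakly u(T)$ in $V$, and $\cJ_n(u_0)\to\cJ(u_0)$, where in case (b) we use $H(G)\le C_0|G|^p$ and $p>2$. Therefore $v_n=\dot{\hat u}_n-\dot u$ satisfies $\liminf_n\int_I\langle\sigma_n,v_n\rangle\ge0$. By Lemma~\ref{lem:korn} and the definition of $\sigma_n$,
\[
c\|v_n\|^2_{L^2(I;V)}\le\int_Q\bD_n\nabla v_n:\nabla v_n=\int_I\langle\overline\ell_n,v_n\rangle-\int_Q(\bD_n\nabla\dot u+S_n):\nabla v_n-\int_I\langle\sigma_n,v_n\rangle .
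\]
The first two terms on the right pair a strongly convergent sequence with $v_n\weakly0$, so they tend to zero. Hence $v_n\to0$ in $L^2(I;V)$.
\end{proof}

\begin{proposition}[Heat-transfer equation]\label{prop:heat}
In case {\rm(a)}, \eqref{eq:weakheat} holds. In case {\rm(b)}, \eqref{eq:linheat} holds, and $\eps_n^{-\alpha}\overline h_n\to h=\bC_D^{(\alpha)}e(\dot u):e(\dot u)$ in $L^1(Q)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mech}, $\eps_n^{-2}\overline\xi_n=\bD_n\nabla\dot{\hat u}_n:\nabla\dot{\hat u}_n\to\bD(\nabla y,\theta)\nabla\dot u:\nabla\dot u$ in $L^1(Q)$. In case (a), it follows that $\overline h_n$ converges in $L^1(Q)$ to the source in \eqref{eq:weakheat}. In case (b) with $\alpha<2$, \eqref{eq:bounds} gives $\eps_n^{-\alpha}\overline h_n\to0$ in $L^1(Q)$. In case (b) with $\alpha=2$, we have $\eps_n^{-2}\overline\beta_n\to0$ in $L^1(Q)$ by \eqref{eq:Bconv}, which holds equally with $\underline F_n$ in place of $\overline F_n$. So the sources converge in all cases. Next, \eqref{eq:ELheat} and an integration by parts in time give
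\[
\int_Q\underline\cK_n\nabla\overline\mu_n\cdot\nabla\vphi-\hat m_n\dot\vphi+\kappa\int_\Sigma(\overline\mu_n-\overline\theta_{\flat,n})\vphi=\int_Q\eps_n^{-\alpha}\overline h_n\vphi+\int_\Omega m_n^0\vphi(0).
\]
We pass to the limit with Lemma~\ref{lem:compact}. In case (b) we also use that $m_n^0\to\bar c_V\mu_0$ in $L^2(\Omega)$, by \eqref{eq:a} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Part (i) is contained in Theorem~\ref{thm:bounds}. Part (ii) is case (a) of Lemma~\ref{lem:compact} and Propositions~\ref{prop:mech} and~\ref{prop:heat}.
\end{proof}

\section{Identification of the linearized limit}\label{sec:lin}

\subsection{Proof of Theorem~\ref{thm:lin}}
In case (b), we already know that $(u,\mu)$ is a weak solution with \ref{P1}. To get \ref{P2}, we test with a truncation once more.

\begin{lemma}[The limit is proper]\label{lem:proper}
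In case {\rm(b)}, the limit $\mu$ satisfies {\rm\ref{P2}}.
\end{lemma}

\begin{proof}
Fix $\tilde h\in L^2(Q)$, with time means $\tilde h^k$. For each $n$, let $\psi^0=m^0$, and let $\psi^k\in H^1(\Omega)$ solve the linear problem
\[
\int_\Omega\dd\psi^k\,\vphi+A^k\nabla\psi^k\cdot\nabla\vphi+\kappa\int_\Gamma(a^k\psi^k-\theta_\flat^k)\vphi=\int_\Omega\tilde h^k\vphi\qquad\text{for all }\vphi\in H^1(\Omega),
\]
with $A^k$ and $a^k$ from \eqref{eq:flux} and \eqref{eq:a}. Testing with $\psi^k$ shows that $\overline\psi_n$ is bounded in $L^2(I;H^1)$. Since $\overline\theta_n\to0$ in $L^1(I;W^{1,1})$, we have $\overline A_n\to\bK_0/\bar c_V$ on $Q$ and $\overline a_n\to1/\bar c_V$ on $\Sigma$, boundedly and in measure. Passing to the limit as in Proposition~\ref{prop:heat}, we find $\overline\psi_n\weakly\bar c_V\mu[\tilde h]$ in $L^2(I;H^1)$.

Let $\chi^k=m^k-\psi^k$. We subtract the equation for $\psi^k$ from \eqref{eq:ELheat} divided by $\eps^\alpha$, and test with $T_1\chi^k$. The boundary term is nonnegative, so, as for \eqref{eq:I3},
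\[
\dd\int_\Omega\Theta_1(\chi^k)\le\|\eps^{-\alpha}h^k-\tilde h^k\|_1+C\int_{\{|\chi^k|<1\}}(m^k)^2|\nabla^2y^k|^2 .
\]
On $\{|\chi^k|<1\}$ we have $m^k\le1+|\psi^k|$. By \eqref{eq:bounds} and the embedding $H^1\subset L^{2p/(p-2)}$, the last term is at most $C\eps^{4/p}(1+\|\psi^k\|_{H^1}^2)$. We sum over $k$, using $\chi^0=0$, and let $n\to\infty$. By the convexity of $\Theta_1$,
\[
\int_Q\Theta_1\big(\bar c_V(\mu-\mu[\tilde h])\big)\le T\|h-\tilde h\|_{L^1(Q)} .
\]
By Jensen's inequality this implies \ref{P2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
(i) Existence has just been shown. Consider two proper solutions. If $\alpha<2$, both temperatures equal $\mu[0]$, and if $\alpha=2$, then $\Ba=0$. In either case, the difference $\tilde u$ of the displacements solves \eqref{eq:linmech} without the terms containing $\mu$ and $\ell$. Testing with $\tilde u$ on $(0,t)$ gives $\int_\Omega\bC_De(\tilde u(t)):e(\tilde u(t))\le0$, so $\tilde u=0$ by Korn's inequality. The sources $h$ then agree, and so do the temperatures by \ref{P2}.

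(iii) By Section~\ref{sec:limit} and Lemma~\ref{lem:proper}, every subsequence has a further subsequence that converges to a proper solution in the sense of \eqref{eq:conv}. By (i), the whole sequence converges.

(ii) Each $(y_n,\theta_n)$ is a limit of discrete solutions. We can therefore choose $\tau_n<1/n$ and a discrete solution with parameters $(\eps_n,\tau_n)$ such that
\[
\|u_n-\hat u_n\|_{H^1(I;H^1)}+\|\mu_n-\overline\mu_n\|_{L^1(Q)}\le1/n .
\]
By (iii), $u_n\to u$ in $H^1(I;H^1)$ and $\mu_n\to\mu$ in $L^1(Q)$. The functions $\mu_n$ inherit the bounds of Lemma~\ref{lem:temp} for all $r$ and $s$, and \eqref{eq:conv} follows.
\end{proof}

\subsection{The uniqueness class}
This subsection is not used in the proofs above. It explains why Theorem~\ref{thm:lin}(i) is stated for proper solutions. Weak solutions of infinite energy are known from \cite{Serrin,JMV}, but here we need a nonnegative one. We obtain it from a quasiconformal change of variables, a device taken from \cite{CFK}.

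\begin{proposition}[Weak versus proper solutions]\label{prop:class}
{\rm(i)} Suppose that $\Gamma$ is smooth, that $\bK_0\in C^\infty(\overline\Omega)$, and that smooth maps vanishing on $\Gamma_D$ are dense in $H^1_{\Gamma_D}$. Then every weak solution of \eqref{eq:linsystem} is proper, so there is only one.\\
{\rm(ii)} On the unit disc, there are $\bK$ and data satisfying the assumptions of Section~\ref{sec:model}, and those of \cite{BFK}, for which \eqref{eq:linsystem} has more than one weak solution.
\end{proposition}

\begin{proof}
(i) For $\chi\in C_c^\infty((0,T)\times\Omega)$, let $\vphi$ solve $-\bar c_V\dot\vphi-\diver(\bK_0\nabla\vphi)=\chi$ with $\vphi(T)=0$ and the homogeneous Robin condition. By classical parabolic theory, $\vphi\in C^\infty(\overline Q)$ and $|\vphi|\le C\sup|\chi|$. Inserting $\vphi$ into \eqref{eq:linheat} gives $\int_Q(\mu-\mu[\tilde h])\chi=\int_Q(h-\tilde h)\vphi$, which implies \ref{P2}. Then \ref{P1} follows by density.

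(ii) Let $\nu$ be the $1$-periodic measure on $\R$ under which the ternary digits are independent with probabilities $\frac14,\frac12,\frac14$, a classical singular doubling measure. Its entropy is less than $\log3$. By the law of large numbers and Egorov's theorem, there are $\gamma<1$ and a compact set $N\subset(0,1)$ with $\nu(N)>0$ such that, for large $j$, each triadic interval of length $3^{-j}$ meeting $N$ has mass at least $3^{-\gamma j}$. Hence $N$ has zero length, and its $\rho$-neighborhood in the plane has area at most $C\rho^{2-\gamma}$ for small $\rho$.

Since $\nu$ is doubling, its distribution function is quasisymmetric. By \cite{BA} and reflection, it extends to a quasiconformal map $\Phi$ of the Riemann sphere that restricts to a $C^1$-diffeomorphism of the upper half-plane. The set $\Phi(N)$ has positive length. Define
\[
\Psi(z)=\tanh\Big(\frac14\int_{\Phi(N)}\frac{\mathrm dt}{t-\Phi(z)}\Big),\qquad z\notin N .
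\]
The imaginary part of the integral lies in $(-\pi,\pi)$, so $|\Psi|<1$. Moreover, $\Psi$ is nonconstant, quasiregular, and real on $\R\setminus N$. We use a M\"obius transformation of the variable $z$ to replace the half-plane by the unit disc $\Omega$, and keep the notation.

Caccioppoli's inequality for bounded quasiregular maps reads $\int\phi^2|\nabla\Psi|^2\le C\int|\nabla\phi|^2$ for cut-off functions $\phi$ supported away from $N$. Together with the Cauchy-Schwarz inequality, it bounds the integral of $|\nabla\Psi|$ over $\{\rho<\dist(\cdot,N)<2\rho\}$ by $C\rho^{1-\gamma}$. Summing over dyadic $\rho$, we get $\Psi\in W^{1,1}(\Omega)$, and thus $\operatorname{Im}\Psi\in W^{1,1}_0(\Omega)$.

The matrix $\bK=\det(\nabla\Phi)(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ is continuous in $\Omega$, symmetric, bounded, and uniformly positive definite. By the Cauchy-Riemann equations, $\bK\nabla\operatorname{Re}\Psi$ is the gradient of $\operatorname{Im}\Psi$ rotated by a right angle. So the bounded positive function $\mu_0=1+\operatorname{Re}\Psi$ satisfies
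\[
\int_\Omega\bK\nabla\mu_0\cdot\nabla\vphi=0\qquad\text{for all }\vphi\in C^\infty(\overline\Omega).
\]
If $\alpha>1$ and $f$, $g$, $u_0$, $\kappa$ vanish, then $(u,\mu)\equiv(0,\mu_0)$ is a weak solution. If it were proper, $\mu_0$ would lie in $H^1(\Omega)$, and the choice $\vphi=\mu_0$ would show that $\Psi$ is constant. Hence it differs from the solution in Theorem~\ref{thm:lin}(i).
\end{proof}

We do not decide whether all weak solutions are proper in intermediate situations, such as constant $\bK_0$ on a general Lipschitz domain. Theorem~\ref{thm:lin} does not depend on the answer.

\end{document}
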